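\documentclass[10pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{acor}[athm]{Corollary}
\newtheorem*{ques*}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Map}{Map}
\newcommand{\nat}{\mathbin{\natural}}
\newcommand{\bA}{\mathbf A}

\title{Hopficity of big mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every surjective endomorphism of the mapping class group of a stable surface of infinite type is forgetful: it is obtained by filling in an invariant open set of planar ends. This answers a question of Aramayona and Vlamis for all stable surfaces, and characterizes those whose mapping class group is Hopfian. No continuity is assumed. Instead, we prove that every epimorphism from a Polish group onto a big mapping class group is continuous.
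\end{abstract}
\maketitle

\section*{Introduction}

A group is called \emph{Hopfian} when each of its surjective endomorphisms is an automorphism. Mapping class groups of surfaces of finite type have this property, because they are finitely generated and residually finite \cite{FM}. Without these two hypotheses one needs another way to control endomorphisms.

Zhao \cite{Zhao} recently found one for braided and labeled Thompson groups. These groups contain commuting subgroups attached to disjoint pieces of a Cantor set, and the pieces can be moved freely inside the group. For the labeled groups, he shows that this forces a surjective endomorphism to respect supports, so that it can be studied one Cantor point at a time. This paper carries that idea over to mapping class groups of surfaces of infinite type, with the ends of the surface in place of the Cantor set.

\smallskip
\noindent\textbf{Forgetful endomorphisms.}
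Let $S$ be a connected orientable surface without boundary whose fundamental group is not finitely generated. Its \emph{mapping class group} $\Map(S)$ consists of the isotopy classes of orientation-preserving homeomorphisms. Such groups are uncountable and are called \emph{big}.

Let $W$ be a $\Map(S)$-invariant open set of planar ends. Filling in these ends gives a surface $S\cup W$ and a homomorphism $\Map(S)\to\Map(S\cup W)$, $g\mapsto\bar g$. An endomorphism $\Phi$ of $\Map(S)$ is \emph{forgetful} if
\[
 \Phi(g)=f\bar gf^{-1}\qquad(g\in\Map(S))
\]
for some such $W$, possibly empty, and some homeomorphism $f:S\cup W\to S$.

Aramayona and Vlamis observed that forgetful endomorphisms can be surjective without being injective. An example is the planar surface with end space $\omega^\omega+1$, with $W$ the set of isolated ends. They asked whether this is the only way in which Hopficity fails \cite[Section~5]{AV}.

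\begin{ques*}[Aramayona--Vlamis]
Must a surjective endomorphism of a big mapping class group be forgetful if it is not an automorphism?
\end{ques*}

A surface is \emph{stable} if each end has a neighborhood of which every smaller neighborhood contains a copy; see Definition~\ref{def:stable}. This condition comes from Mann--Rafi \cite{MR} and is a standard hypothesis in the subject. It holds for the Loch Ness monster, Jacob's ladder, the Cantor tree and the blooming Cantor tree. It also holds for all surfaces of finite genus with countably many ends, including the example above.

\begin{athm}\label{thm:A}
If $S$ is a stable surface of infinite type, then every surjective endomorphism of $\Map(S)$ is forgetful.
\end{athm}

\begin{acor}\label{cor:B}
Let $S$ be a stable surface of infinite type. Then $\Map(S)$ is non-Hopfian if and only if there is a nonempty invariant open set $W$ of planar ends such that $S\cup W\cong S$ and $\Map(S)\to\Map(S\cup W)$ is onto. In particular, $\Map(S)$ is Hopfian in each of the following cases:
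\begin{enumerate}[label=(\arabic*)]
\item $S$ has no planar ends;
\item $S$ is the complement of a Cantor set in a surface of finite type;
\item $S$ has finite genus, and its end space is countable of finite Cantor--Bendixson rank.
\end{enumerate}
\end{acor}

We do not settle the question for surfaces that are not stable. In infinite genus, however, only one alternative remains.

\begin{athm}\label{thm:C}
Let $S$ be any surface of infinite genus. A surjective endomorphism of $\Map(S)$ is either forgetful or trivial on every Dehn twist.
\end{athm}

\smallskip
\noindent\textbf{Automatic continuity.}
The compact-open topology makes $\Map(S)$ a Polish group. It can admit discontinuous homomorphisms, even to $\mathbb Q$, as Domat and Dickmann showed for the Loch Ness monster \cite{Domat}. Surjectivity onto a mapping class group rules this out.

\begin{athm}\label{thm:D}
Let $S$ be any surface of infinite type and let $P$ be a Polish group. Every homomorphism $P\to\Map(S)$ whose image contains all Dehn twists is continuous.
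\end{athm}

For bijective homomorphisms this recovers the uniqueness of the Polish group topology on $\Map(S)$, due to Ghaswala--Iyer--Lyman--Vlamis \cite{GILV}. The proof uses an infinite system of equations, a device going back to Dudley \cite{Dudley}.

The closest earlier result to Theorem~\ref{thm:A} is that of Bavard--Dowdall--Rafi \cite{BDR}: isomorphisms between big mapping class groups are induced by homeomorphisms. Hern\'andez Hern\'andez \cite{HH} treated continuous epimorphisms for certain surfaces of infinite genus without planar ends. Aramayona--Leininger--McLeay \cite{ALM} showed that injective endomorphisms can be far from geometric. In finite type, Aramayona--Souto \cite{AS} classified homomorphisms between mapping class groups under genus bounds, and Section~\ref{sec:infinite} follows their plan of first locating the images of nonseparating twists.

We borrow two steps from \cite[Section~5]{Zhao}. First, subgroups with disjoint supports commute, and this assigns an end of the source to each end of the target that is not a puncture (Proposition~\ref{prop:iota}). Second, the image of a local subgroup does not change, up to conjugacy, when its support is moved. At a stable end the support can be moved off to infinity, so the local group at that end has no discrete quotients (Proposition~\ref{prop:local}). These two facts force suitable half twists to go to half twists, and we reconstruct the forgetful map from the resulting map on arcs.

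\subsection*{AI disclosure.}
This paper was written by an AI model and has not been refereed.

\section{Preliminaries}

Throughout, $S$ has infinite type and $G=\Map(S)$. Our general references are \cite{FM} and \cite{AV}.

\subsection{Caps and ends}

A \emph{curve} is an isotopy class of simple closed curves bounding neither a disk nor a once-punctured disk. Curves $a,b$ \emph{cross} if $i(a,b)>0$. Subsurfaces have compact boundary and are considered up to isotopy. A curve is \emph{inside} a subsurface $Y$ if it lies in $Y$ and is not parallel to $\partial Y$. We write $G_Y$ for the group of classes supported in $Y$, and $G^e$ for the stabilizer of an end $e$. An end is \emph{big} unless it is isolated and planar.

A \emph{cap} is a connected subsurface, closed in $S$, whose boundary is one circle. Every end has a basis of cap neighborhoods. If the complement of a compact subsurface consists of caps $C_1,\dots,C_r$, then $G_{C_1}\cdots G_{C_r}$ is an open subgroup. These subgroups form a basis at the identity, and so do the pointwise stabilizers of finite sets of curves.

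If disjoint caps $A_1,A_2$ are joined by an arc $\gamma$, a regular neighborhood of their union with $\gamma$ is a cap
\[
 N=A_1\nat_\gamma A_2.
\]
We often omit $\gamma$. Given an orientation-preserving homeomorphism $A_1\to A_2$, extend it to a rotation of $N$ of order two and damp the rotation in a collar of $\partial N$. The result is an element $H\in G_N$ exchanging $A_1$ and $A_2$, with $H^2=T_{\partial N}$. We call $H$ a \emph{swap}.

\begin{defn}\label{def:stable}
The surface $S$ is \emph{stable} if every end $e$ has a cap neighborhood $B$ such that each neighborhood of $e$ contains a cap homeomorphic to $B$. Cap neighborhoods of $e$ contained in such a $B$ are called \emph{small}. A \emph{piece at $e$} is a cap avoiding $e$ which has homeomorphic copies, also avoiding $e$, in every neighborhood of $e$.
\end{defn}

For $B$ as in the definition, every cap $A\subseteq B$ avoiding $e$ is a piece. Indeed, $B$ contains a second copy of $A$ disjoint from the first. So every neighborhood of $e$ contains two disjoint copies, and one of them avoids $e$. Copies of a piece will always be assumed to avoid $e$. Any orientation-preserving homeomorphism between two pieces is realized in $G^e$ by two swaps, using a third copy close to $e$.

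\begin{thm}\label{thm:quoted}
For surfaces of infinite type, the following hold.
\begin{enumerate}[label=(\roman*)]
\item A mapping class fixing every curve is trivial \cite{HMV19}.
\item Every isomorphism between the curve graphs of two such surfaces is induced by a homeomorphism \cite{BDR,HMV18}.
\item A mapping class of finite order is realized by an isometry of a hyperbolic metric \cite{ACCL}.
\end{enumerate}
\end{thm}

A subset of $G$ is \emph{trivial near} a big end if that end has a cap neighborhood $D$ such that the subset fixes every curve inside $D$. By (i), its elements then restrict to the identity on the interior of $D$. By (iii), an element of finite order that is trivial near a big end is trivial, and sufficiently small open subgroups of $G$ are torsion-free.

\subsection{Twists and intersection numbers}

For curves $a,u,w$ we have \cite[Propositions~3.2 and~3.4]{FM}
\begin{equation}\label{eq:twist}
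 \bigl|\,i(T_a^ku,w)-|k|\,i(u,a)\,i(a,w)\bigr|\le i(u,w).
\end{equation}
For a multitwist $T=\prod_jT_{a_j}^{k_j}$ about distinct disjoint curves we have \cite[Lemma~4.2]{Ivanov}
\begin{equation}\label{eq:multitwist}
 i(Tu,w)\ge\sum_j(|k_j|-2)\,i(u,a_j)\,i(a_j,w)-i(u,w).
\end{equation}
A multitwist determines its curves and their exponents.

\begin{lem}\label{lem:normal}
\begin{enumerate}[label=(\roman*)]
\item If $\Lambda\lhd G$ is nontrivial and $u,w$ are curves, then $\lambda u$ crosses $w$ for some $\lambda\in\Lambda$.
\item Let $D$ be a cap of infinite type. Let $\Lambda\le G$ be normalized by $G_D$ and move some curve inside $D$. Then the centralizer of $\Lambda$ fixes every curve inside $D$.
\end{enumerate}
\end{lem}
\begin{proof}
For distinct curves $a,b$, put $t_k=T_b^kT_a^{-k}$. If $a$ and $b$ cross, two applications of \eqref{eq:twist} give
\[
 i(t_ku,w)=k^2\,i(u,a)\,i(a,b)\,i(b,w)+O(k).
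\]
Otherwise $t_k$ is a multitwist. In both cases, a class commuting with all $t_k$ fixes $a$. Moreover, $i(t_ku,w)\to\infty$ whenever $u$ and $w$ each cross both $a$ and $b$.

For (i), choose $\lambda\in\Lambda$ and $a$ with $b=\lambda a\ne a$. Conjugate by a high power of the twist about a curve crossing $a,b,u,w$. Then $a$ and $b$ cross $u$ and $w$, and $t_k=[\lambda,T_a^k]\in\Lambda$ works for large $k$.

For (ii), choose $a$ inside $D$ with $b=\lambda a\ne a$. Again $t_k\in\Lambda$, so the centralizer fixes $a$. As it is normalized by $G_D$, it fixes the whole orbit $G_Da$ pointwise. Given $w$ inside $D$, choose $a^*\in G_Da$ crossing $w$. The centralizer fixes all curves $T_w^ka^*$. By \eqref{eq:twist} it preserves the function $i(w,\cdot)$, so it fixes $w$.
\end{proof}

The next lemma is a form of the characterization of the lantern relation by Margalit and Hamidi-Tehrani \cite{Margalit,HT}.

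\begin{lem}\label{lem:thurston}
Let $a,b$ be separating curves that cross, let $m\ne0$, and let $z\in G$ fix $a$ and $b$. If $T_a^mT_b^mz$ fixes a curve crossing $a$, then $i(a,b)=2$ and $m=\pm1$.
\end{lem}
\begin{proof}
Let $R$ be the subsurface filled by $a$ and $b$. The class $z$ commutes with both twists and has finite order on the interior of $R$. If $|m|\,i(a,b)>2$, Thurston's construction \cite[Theorem~14.1]{FM} makes $T_a^mT_b^m$ pseudo-Anosov on $R$. The same then holds for $T_a^mT_b^mz$, which therefore fixes no curve crossing $a$. So $|m|\,i(a,b)\le2$, and $i(a,b)$ is even and positive.
\end{proof}

\subsection{Canonical reduction systems}

A class is \emph{finitely supported} if it is supported in a subsurface of finite type. For such a class $x$, let $\sigma(x)$ be the set of $x$-periodic curves that cross no $x$-periodic curve. The components of the complement of a multicurve are its \emph{regions}. The theory of \cite{BLM}, applied in a large subsurface of finite type, gives the following.
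\begin{enumerate}[label=(R\arabic*)]
\item The set $\sigma(x)$ is a finite multicurve lying in every subsurface that supports $x$, and $\sigma(gxg^{-1})=g\sigma(x)$. If $x$ and $y$ commute, no curve of $\sigma(x)$ crosses a curve of $\sigma(y)$.
\item The class $x$ restricts to the identity on each region of $\sigma(x)$ of infinite type. If it does so on all regions, it is a multitwist whose set of curves is $\sigma(x)$.
\item Let $x=T_b^my$ with $m\ne0$. If $y$ is supported in a subsurface that misses $b$ and has no boundary circle parallel to $b$, then $b\in\sigma(x)$.
\end{enumerate}

\section{Continuity and locality}

This section develops the tools shared by the two genus cases. We first prove Theorem~\ref{thm:D}, and then study how a surjective endomorphism treats the subgroups supported near an end.

\subsection{Automatic continuity}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\Phi:P\to G$ be the homomorphism, and fix a curve $c$. We claim that $i(c,\Phi(g)c)=0$ for all $g$ in some neighborhood of $1$.

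Suppose not. Choose $t$ with $\Phi(t)=T_c$ and put $w_k(x)=xt^kx^{-1}t^{-k}$, so that $w_k(1)=1$. We choose elements $g_n$ with $r_n=i(c,\Phi(g_n)c)>0$, and set
\[
 k_n=r_n+2,\qquad F_n(x)=g_n\,w_{k_n}(w_{k_n}(x)),\qquad x_{n,l}=F_n\circ\cdots\circ F_l(1).
\]
Fix a complete metric on $P$. Since $x_{n,l+1}=F_n\circ\cdots\circ F_l(g_{l+1})$, we may take $g_{l+1}$ so close to $1$ that $x_{n,l+1}$ is within $2^{-l}$ of $x_{n,l}$ for all $n\le l$. The limits $x_n=\lim_lx_{n,l}$ then exist and satisfy $x_n=F_n(x_{n+1})$.

Put $d_n=\Phi(x_n)c$. Fix $n$ and write $k=k_n$, $r=r_n$, $d=d_{n+1}$, $s=i(d,c)$ and $b=\Phi(g_n)^{-1}c$. Since $\Phi(w_k(x))c=T^k_{\Phi(x)c}\,c$, we have
\[
 i(d_n,c)=i(T_{d^*}^kc,b),\qquad\text{where }d^*=T_d^kc.
\]
If $s=0$, then $d^*=c$ and $i(d_n,c)=r>s$. Suppose $s>0$. By \eqref{eq:twist}, $i(d^*,c)=ks^2$. Also $i(d^*,b)\ge1$, because it equals $r$ if $i(d,b)=0$ and is at least $ks-r$ otherwise. Hence $i(d_n,c)\ge k^2s^2-r>s$. The nonnegative integers $i(d_n,c)$ thus decrease strictly, which is absurd. This proves the claim.

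Now let $a$ be a curve, and suppose that $g_j\to1$ with $a_j=\Phi(g_j)a\ne a$. By the claim, $a_j$ is disjoint from $a$ for large $j$. Choose $t'$ with $\Phi(t')=T_a^3$ and a curve $c$ crossing $a$. The commutators $[g_j,t']$ tend to $1$. By \eqref{eq:multitwist}, their images $T_{a_j}^3T_a^{-3}$ send $c$ to curves crossing $c$, contrary to the claim. So the preimage of every curve stabilizer is open, and $\Phi$ is continuous.
\end{proof}

From now on, $\Phi:G\to G$ is a surjective endomorphism. It is continuous, and it is open by the open mapping theorem for Polish groups.

\begin{lem}\label{lem:multitwist}
If $t$ is finitely supported, so is $\Phi(t)$. Suppose in addition that $t$ lies in the center of a subgroup $L\le G$ with no proper open normal subgroup. Then $\Phi(t)$ is a multitwist, and $\Phi(L)$ preserves each of its curves and each of their regions.
\end{lem}
\begin{proof}
The centralizer of $t$ is open, hence so is that of $\Phi(t)$. Thus $\Phi(t)$ fixes all curves outside some compact set, and it is finitely supported by Theorem~\ref{thm:quoted}(i).

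Every continuous homomorphism from $L$ to a discrete group is trivial. Apply this first to the action on the curves of $\sigma(\Phi(t))$ and their sides, and then to the restriction to each region of finite type. Since $t\in L$, the conclusion follows from (R2).
\end{proof}

\subsection{The induced map on ends}

\begin{prop}\label{prop:iota}
For every big end $e'$ there is a unique end $e=\iota(e')$ such that, for every cap neighborhood $C$ of $e$, the group $\Phi(G_C)$ is not trivial near $e'$. For each such $C$, the centralizer of $\Phi(G_C)$ is trivial near $e'$. The end $e$ is big, and
\begin{equation}\label{eq:iota}
 \iota(\Phi(g)e')=g\,\iota(e')\qquad(g\in G).
\end{equation}
\end{prop}
\begin{proof}
Call a cap $C$ \emph{active} if $\Phi(G_C)$ is not trivial near $e'$. The group $\Phi(G_C)$ is normalized by the open subgroup $\Phi(G_CG_{S\setminus C})$, hence by $G_D$ for all sufficiently small cap neighborhoods $D$ of $e'$. If $C$ is active, Lemma~\ref{lem:normal}(ii) shows that the centralizer of $\Phi(G_C)$ is trivial near $e'$. In particular, two disjoint caps are never both active.

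If $C_1,\dots,C_r$ are the complementary caps of a compact subsurface, then $\Phi(G_{C_1}\cdots G_{C_r})$ is open, so exactly one $C_j$ is active. Along an exhaustion these active caps are nested, and they define $e$. This end is big because a punctured disk supports no mapping class. Uniqueness is now clear, and it implies \eqref{eq:iota}.
\end{proof}

\subsection{Local subgroups at a stable end}

In this subsection $S$ is stable. For a small neighborhood $B$ of a big end $e$, put
\[
 \Gamma_B=G_B\cap G^e.
\]
The twist $T_{\partial B}$ is central in $\Gamma_B$.

\begin{prop}\label{prop:local}
The subgroups $G_A$, for pieces $A\subset B$, generate a dense subgroup of $\Gamma_B$. Consequently, a closed normal subgroup of $\Gamma_B$ that contains $\Gamma_{B_1}$ for some smaller neighborhood $B_1$ equals $\Gamma_B$. In particular, $\Gamma_B$ has no proper open normal subgroup.
\end{prop}
\begin{proof}
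Let $M$ be the closure in $\Gamma_B$ of the subgroup generated by the $G_A$. It is normal, and it contains all swaps of pieces within $B$.

We first show that $M$ contains every push of a piece $A$ along a loop in $B$. Let $\widehat B$ be $B$ with $A$ replaced by a disk. As $T_{\partial A}\in M$, pushing defines a homomorphism $p:\pi_1(\widehat B)\to\Gamma_B/M$. Choose a properly embedded ray from $\partial B$ to $e$ missing $A$. A loop missing the ray lies, together with $A$, in a piece, so $p$ kills it. Such loops and one loop parallel to $\partial B$ generate $\pi_1(\widehat B)$. Hence $p$ factors through the algebraic intersection number with the ray. Let $\tau$ be its value on the integer $1$.

Take a copy $A^*$ of $A$ near $e$, and push it once along the boundary of a very small neighborhood of $e$. This push is as close to the identity as we like. Conjugation by a swap turns it into a push of $A$ along a simple loop separating $\partial B$ from $e$. So its class in $\Gamma_B/M$ is $\tau^{\pm1}$. Since $M$ is closed, $\tau=1$.

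Now let $g\in\Gamma_B$ and let $B_1\subset B$ be a cap neighborhood of $e$. The complement of $B_1$ in $B$ is a regular neighborhood of $\partial B\cup\gamma\cup A$, where $A$ is a piece and $\gamma$ is an arc from $\partial B$ to $A$. After multiplying $g$ by two swaps, we may assume that it fixes $A$ pointwise. Two disks tethered to the same point of $\partial\widehat B$ are related by a compactly supported isotopy. So after multiplying by a push of $A$, we may assume that $g$ also fixes $\gamma$. Thus $\Gamma_B=M\Gamma_{B_1}$. Letting $B_1$ shrink to $e$ gives $M=\Gamma_B$.

The remaining assertions follow because a swap conjugates each $G_A$ into $\Gamma_{B_1}$.
\end{proof}

\begin{lem}\label{lem:alive}
Let $e=\iota(e')$. There is a piece $A$ at $e$ with $\Phi(G_A)\ne1$. Moreover, every neighborhood of $e$ contains a cap neighborhood $B$ with $\Phi(T_{\partial B})\ne1$.
\end{lem}
\begin{proof}
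Let $B_0$ be a small neighborhood of $e$. Choose a cap neighborhood $D$ of $e'$ such that $G_D\subseteq\Phi(G_{B_0}G_{S\setminus B_0})$ and $\Phi(G_{S\setminus B_0})$ fixes all curves inside $D$. Write the twist about a curve inside $D$ as $\Phi(g_1g_2)$, with $g_1\in G_{B_0}$ and $g_2\in G_{S\setminus B_0}$. Then $\Phi(g_1)\ne1$, and $g_1$ fixes $e$ by \eqref{eq:iota}. So $\Phi(\Gamma_{B_0})\ne1$, and Proposition~\ref{prop:local} provides $A$.

Suppose the second assertion fails. Shrink $B_0$ so that $\Phi(G_{B_0})$ is torsion-free and $\Phi(T_{\partial B})=1$ for all cap neighborhoods $B\subseteq B_0$ of $e$. Given disjoint copies $A_1,A_2\subset B_0$ of $A$, choose $B$ missing them and form $B^+=B\nat A_1\nat A_2\subset B_0$. Rotating $B^+\setminus B$ by half a turn, damped near both boundary circles, gives an element $\rho$ exchanging $A_1$ and $A_2$ with $\rho^2=T_{\partial B^+}T_{\partial B}^{-1}$. Thus $\Phi(\rho)=1$ and $\Phi(G_{A_1})=\Phi(G_{A_2})$. Letting $A_2$ tend to $e$ gives $\Phi(G_{A_1})=1$, a contradiction.
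\end{proof}

\subsection{Block structures}

The next two sections produce the following structure, from which Section~\ref{sec:hopf} recovers the forgetful map.

\begin{defn}\label{def:block}
A \emph{block structure} for $\Phi$ consists of big ends $e,e'$, a piece at $e$ whose copies are called \emph{blocks}, a group $G_0\in\{G,G^e\}$ and a sign $m$, with the following properties. Here $N=A_1\nat_\gamma A_2$ runs over all sums of two disjoint blocks.
\begin{enumerate}[label=(B\arabic*)]
\item The group $G_0$ permutes the blocks, and $\Phi(G_0)$ contains all Dehn twists.
\item To each block $A$ and each sum $N$ are assigned caps $A'$ and $N'$ which avoid $e'$ and have essential boundary. For $g\in G_0$ we have $(gA)'=\Phi(g)A'$ and $(gN)'=\Phi(g)N'$.
\item The caps $A_1',A_2'$ are disjoint, $N'=A_1'\nat_{\gamma'}A_2'$ for an arc $\gamma'$, and
$\Phi(T_{\partial N})\in T_{\partial N'}^m\,G_{A_1'}G_{A_2'}$.
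\item Each element of $\Phi(G_N)$ is trivial near $e'$.
\end{enumerate}
\end{defn}

\section{Surfaces of infinite genus}\label{sec:infinite}

Here we construct a block structure when $S$ has infinite genus and $\Phi$ does not kill all Dehn twists. The blocks will be one-holed tori, and stability is not needed.

We use two known facts. The mapping class group of a compact surface of genus at least two is generated by the twists about finitely many nonseparating curves that pairwise meet at most once and whose intersection graph is a tree \cite[Corollary~4.16 and Figure~4.10]{FM}. The second fact is due to de Pool.

\begin{thm}[\cite{dP}]\label{thm:depool}
If two multitwists on an orientable surface satisfy $xyx=yxy$, then
\[
 x=T_{a_1}^{m_1}\cdots T_{a_k}^{m_k}\,z,\qquad y=T_{b_1}^{m_1}\cdots T_{b_k}^{m_k}\,z,
\]
where $z$ is a multitwist about curves common to $x$ and $y$, each $m_j$ is $\pm1$, and $i(a_j,b_l)=\delta_{jl}$.
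\end{thm}

\begin{lem}\label{lem:nonsep}
Suppose that $S$ has infinite genus and $\Phi$ is nontrivial on some Dehn twist. There are a sign $m$ and, for each nonseparating curve $c$, a curve $\phi(c)$ with $\Phi(T_c)=T_{\phi(c)}^m$. If $i(c,d)\le1$, then $i(\phi(c),\phi(d))=i(c,d)$.
\end{lem}
\begin{proof}
Let $\Lambda$ be the image of the subgroup generated by all twists. It is a nontrivial normal subgroup. Nonseparating twists are conjugate and generate all twists, so none of them is killed.

Let $L_c$ be generated by the twists about curves disjoint from $c$, including $c$. It is generated by the twists about nonseparating curves of $S\setminus c$. These are conjugate in $L_c$, and they accumulate at the identity because the genus is infinite. So $L_c$ has no proper open normal subgroup. By Lemma~\ref{lem:multitwist}, $\Phi(T_c)$ is a multitwist about a nonempty multicurve $\mu(c)$, and $\Phi(L_c)$ fixes each curve of $\mu(c)$.

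Let $i(c,d)=1$. Taking $c$ as a leaf of the generating tree and $d$ as its neighbor shows that $L_c$ and $T_d$ generate all twists. A curve common to $\mu(c)$ and $\mu(d)$ would therefore be fixed by $\Lambda$, contrary to Lemma~\ref{lem:normal}(i). By Theorem~\ref{thm:depool}, crossing defines a bijection $\mu(c)\to\mu(d)$, matched curves meet once, and all exponents are $\pm1$. If instead $i(c,d)=0$, no curve of $\mu(c)$ crosses one of $\mu(d)$, by (R1).

It remains to show that $\mu(c)=\{a_1,\dots,a_k\}$ has one element. Let $\Sigma$ be a large compact subsurface, and choose a generating tree of curves for $\Sigma$ containing $c$. Transport the numbering of $\mu(c)$ along the edges of the tree. Curves with different numbers never cross. Let $\Lambda_j$ be generated by the twists about the curves numbered $j$. These groups commute, their product contains $\Phi(G_\Sigma)$, and $\Lambda_j$ fixes $a_l$ for $l\ne j$. If $k\ge2$, no element of $\Phi(G_\Sigma)$ sends $a_1$ to a curve crossing $a_2$. As $\Sigma$ is arbitrary, this contradicts Lemma~\ref{lem:normal}(i).
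\end{proof}

\begin{prop}\label{prop:infinite}
Under the hypotheses of Lemma~\ref{lem:nonsep}, $\Phi$ has a block structure with $G_0=G$.
\end{prop}
\begin{proof}
Let $e=e'$ be a nonplanar end, and let the blocks be the compact one-holed tori. The map $\phi$ sends chains of length two and four to chains of the same length. The chain relations \cite[Proposition~4.12]{FM} give
\[
 \Phi(T_{\partial A})=T^m_{\partial A'},\qquad \Phi(T_{\partial N})=T^m_{\partial N'},
\]
where $A'$ and $N'$ are compact caps of genus one and two. These caps are determined by their boundaries, which gives (B2).

Let $N=A_1\nat A_2$. Each $A_j$ is filled by the first two curves of a chain filling $N$, so $A_j'\subset N'$. The tori $A_1',A_2'$ are disjoint because the chains filling them do not cross. Their complement in $N'$ is therefore a pair of pants, which gives (B3). Property (B4) holds because $\Phi$ preserves finite support, and (B1) is clear.
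\end{proof}

\section{Surfaces of finite genus}\label{sec:finite}

Throughout this section $S$ is stable and has finite genus. Handles can no longer be moved to infinity, so we work with the curves surrounding one end.

\subsection{Twists around an end}

\begin{lem}\label{lem:fiber}
There is a big end $e'$ which is the only preimage of $e=\iota(e')$. For this end, $\Phi(G^e)=G^{e'}$. Moreover, for every cap neighborhood $D$ of $e'$ there is a cap neighborhood $B$ of $e$ with $\Phi(G_B)\subseteq G_D$.
\end{lem}
\begin{proof}
Suppose first that some big end $e'$ has infinite orbit $O$, and that $e=\iota(e')$ has another preimage $q$. Swaps show that $G^q$ is transitive on $O\setminus\{q\}$. By \eqref{eq:iota}, $\iota(O)=\{e\}$, and then $G$ fixes $e$. Let $B$ be a small neighborhood of $e$, so that $G_B=\Gamma_B$. By Proposition~\ref{prop:iota}, the images of $G_{S\setminus B}$ and of the groups $G_A$, for pieces $A\subset B$, fix $O$ pointwise. By Proposition~\ref{prop:local}, so does the open subgroup $\Phi(G_BG_{S\setminus B})$. This is impossible, since every open subgroup contains a swap exchanging two points of $O$.

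Suppose next that every big end has finite orbit. Then no piece contains a big end. By stability the big ends are isolated from each other, so there are finitely many. Each has a planar neighborhood with end space $\omega+1$, so they form a single orbit. By \eqref{eq:iota}, the map $\iota$ from this finite set to itself is onto, and hence injective.

The equality $\Phi(G^e)=G^{e'}$ follows from \eqref{eq:iota}. Finally, each big end $q$ outside $D$ has $\iota(q)\ne e$, so $\Phi(G_B)$ is trivial near $q$ for all sufficiently small $B$. By compactness, for one $B$ the group $\Phi(G_B)$ is the identity on finitely many caps covering these ends. The rest of $S\setminus D$ lies in a subsurface of finite type, which we take to overlap each of these caps in more than a collar. By continuity, we can shrink $B$ so that $\Phi(G_B)$ is also the identity on this subsurface.
\end{proof}

Fix $e'$ and $e$ as in the lemma. Choose a planar cap neighborhood $D_0$ of $e'$ with essential boundary, and a small neighborhood $B_0$ of $e$ with $\Phi(G_{B_0})\subseteq G_{D_0}$. The cap $D_0$ is a disk with its ends removed, so every curve in $D_0$ \emph{encloses} a cap in $D_0$. For any cap $C$, write
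\[
 x_C=\Phi(T_{\partial C}).
\]

\begin{lem}\label{lem:single}
Let $B\subseteq B_0$ be a cap neighborhood of $e$ with $x_B\ne1$. There is a cap neighborhood $D_B\subseteq D_0$ of $e'$ such that:
\begin{enumerate}[label=(\roman*)]
\item $x_B$ is a power of $T_{\partial D_B}$;
\item $\Phi(\Gamma_B)\subseteq G_{D_B}$;
\item if $A$ is a cap disjoint from $B$, then $x_A$ is supported outside $D_B$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\Lambda=\Phi(\Gamma_B)$. Proposition~\ref{prop:local} has two consequences.
\begin{enumerate}[label=(\alph*)]
\item If a finite multicurve is $\Lambda$-invariant, then $\Lambda$ restricts to the identity on every region not containing $e'$. Indeed, each region is preserved, and the kernel of the restriction is a closed normal subgroup containing some $\Gamma_{B_1}$, by Lemma~\ref{lem:fiber}.
\item Let $Q$ be a finite set of $\Lambda$-fixed ends of $D_0$. Filling in all other ends gives a continuous homomorphism from $\Lambda$ to the pure braid group of the disk with marked set $Q$. This homomorphism is trivial.
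\end{enumerate}

By Lemma~\ref{lem:multitwist}, $x_B$ is a multitwist about a $\Lambda$-invariant multicurve $\mu$ in $D_0$. Let $Z$ be the region containing $e'$. Let $Q$ consist of $e'$ and two ends from each region other than $Z$ that is enclosed by a curve of $\mu$, or all its ends if it has fewer than two. By (a), $\Lambda$ fixes $Q$ pointwise.

Distinct curves of $\mu$ enclose distinct nonempty subsets of $Q$, because there is an end between any two nested curves. In the braid group, the twists about those that enclose at least two points of $Q$ are independent. By (b), every curve of $\mu$ therefore encloses exactly one point of $Q$. Hence no two are nested, and each encloses a single region. That region has at least two ends but only one point of $Q$, so it is $Z$. Taking $D_B=Z$ gives (i), and (a) gives (ii).

By (i) and (b), $e'$ is the only $\Lambda$-fixed end of $D_B$. Suppose that a curve $w$ inside $D_B$ has finite $\Lambda$-orbit. Then $w$ is fixed, by Proposition~\ref{prop:local}. The component of $D_B\setminus w$ not containing $e'$ has an end, which is fixed by (a). This is a contradiction. In (iii), $x_A$ commutes with $\Lambda$, so no curve of $\sigma(x_A)$ crosses $\partial D_B$ or lies inside $D_B$. Now (R2) applies.
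\end{proof}

\subsection{The lantern relation}

Let $B\subset B_0$ be a cap neighborhood of $e$. Let $A_1,A_2,A_3\subset B_0\setminus B$ be disjoint homeomorphic pieces, joined to $B$ by disjoint arcs in $B_0$. Put
\[
 B_j=B\nat A_j,\qquad B_{12}=B\nat A_1\nat A_2.
\]
Let $A_{12}=A_1\nat A_2\subset B_{12}$ be formed along the arc that follows the first two arcs and the side of $\partial B$ missed by the third. Thus $A_{12}$ is disjoint from $B_3$. Up to exchanging the indices $1$ and $2$, the lantern relation reads
\begin{equation}\label{eq:lantern}
 x_{B_1}x_{B_2}x_{A_{12}}=x_B\,x_{B_{12}}\,x_{A_1}x_{A_2}.
\end{equation}

\begin{lem}\label{lem:lantern}
Suppose that $x_{B_1}\ne1$, and that some cap neighborhood $D^*\subseteq D_0$ of $e'$ supports $\Phi(\Gamma_{B_{12}})$ but not $\Phi(G_{A_3})$. Then $x_B$ and $x_{B_{12}}$ are nontrivial. Moreover, there are a sign $m$, disjoint noncompact caps $C_1,C_2$ and a sum $C_{12}=C_1\nat C_2$ in $D_0\setminus D_B$ such that, for $j=1,2$,
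\[
 D_{B_j}=D_B\nat C_j,\qquad x_{A_j}\in G_{C_j},\qquad
 D_{B_{12}}=D_B\nat C_{12},\qquad x_{A_{12}}\in T^m_{\partial C_{12}}G_{C_1}G_{C_2}.
\]
\end{lem}
\begin{proof}
For each ordering $j,k,l$ of the indices, a swap or its inverse fixes $B_j$ and takes $B_k$ to $B_l$. So all ordered pairs $(B_j,B_k)$ with $j\ne k$ lie in one $G^e$-orbit. Write $D_j=D_{B_j}$, $a_j=\partial D_j$ and $x_{B_j}=T_{a_j}^m$. By hypothesis and Lemma~\ref{lem:single}(ii),
\[
 D_1,D_2\subseteq D^*,\qquad D_3\not\subseteq D^*.
\]
If $a_1$ and $a_3$ were disjoint, then $D_1\subsetneq D_3$, and by symmetry $D_3\subsetneq D_1$. So the curves $a_j$ cross pairwise.

The right side of \eqref{eq:lantern} fixes $a_1$ and $a_2$, and $x_{A_{12}}$ fixes $a_3$. Lemma~\ref{lem:thurston} gives $i(a_1,a_2)=2$ and $m=\pm1$. With these two curves in minimal position, put
\[
 C_1=D_1\setminus D_2,\qquad C_2=D_2\setminus D_1,\qquad v=\partial(D_1\cap D_2),\qquad u=\partial(D_1\cup D_2),
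\]
rounding the corners. By Lemma~\ref{lem:single}, $x_{A_1}$ is supported in $D_1$ and also outside $D_2$. So $\sigma(x_{A_1})$ lies in $C_1$, and $x_{A_1}\in G_{C_1}$ by (R2). Likewise $x_{A_2}\in G_{C_2}$.

The curves $a_1,a_2$ fill a lantern with boundary $u,v,\partial C_1,\partial C_2$. For a suitable sum $C_{12}$,
\[
 T_{a_1}^mT_{a_2}^mT_{\partial C_{12}}^m=(T_uT_vT_{\partial C_1}T_{\partial C_2})^m.
\]
Comparing with \eqref{eq:lantern} gives
\[
 x_{A_{12}}\in y\,T_{\partial C_{12}}^m\,G_{C_1}G_{C_2},\qquad
 y=(x_BT_v^{-m})(x_{B_{12}}T_u^{-m}).
\]
By Lemma~\ref{lem:single}, if $x_B\ne1$ then $D_B\subseteq D_1\cap D_2$, and if $x_{B_{12}}\ne1$ then $D_1\cup D_2\subseteq D_{B_{12}}\subseteq D^*$. So $y$ is a multitwist about curves that miss $C_{12}$ and enclose neighborhoods of $e'$ in $D^*$.

A curve with nonzero exponent in $y$ belongs to $\sigma(x_{A_{12}})$, by (R3). Since $x_{A_{12}}$ is supported outside $D_3$, this curve encloses $D_3$. That contradicts $D_3\not\subseteq D^*$. Hence $y=1$. The curves in the two factors of $y$ are distinct, so $x_B=T_v^m$ and $x_{B_{12}}=T_u^m$. All assertions follow.
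\end{proof}

\begin{prop}\label{prop:finite}
If $S$ is stable of finite genus, then $\Phi$ has a block structure with $e=\iota(e')$ and $G_0=G^e$.
\end{prop}
\begin{proof}
For a piece $C$ with $x_C\ne1$, let $C'$ be the complement of the region of $\sigma(x_C)$ containing $e'$. This assignment is $G^e$-equivariant. In the situation of Lemma~\ref{lem:lantern}, (R1) and (R3) give $A_{12}'=C_{12}$.

By Lemma~\ref{lem:alive}, choose a piece $A_0$ with $\Phi(G_{A_0})\ne1$. The blocks will be the copies of $A_0\nat A_0$. Fix a block $A^*\subset B_0$ and a copy $A_0^*\subset A^*$ of $A_0$. Choose $D^*$ not supporting $\Phi(G_{A_0^*})$, and then a cap neighborhood $B^*\subset B_0\setminus A^*$ of $e$ with $\Phi(G_{B^*})\subseteq G_{D^*}$. Fix three disjoint copies of $A_0$ in $B^*$. By Lemma~\ref{lem:alive}, there is a cap neighborhood $B_1\subset B^*$ of $e$ missing them, with $x_{B_1}\ne1$. Write $B_1=B\nat A_1$ with $A_1\cong A_0$.

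Apply Lemma~\ref{lem:lantern}, taking for $A_2$ one of the three copies and for $A_3$ the piece $A_0^*$. We obtain a block $A=A_{12}$ such that
\[
 x_{B\nat A}\ne1,\qquad D_{B\nat A}=D_B\nat A'.
\]
Apply the lemma again with the same $B$. This time take $A_1=A$, let $A_2$ be a sum of the two remaining copies, and take $A_3=A^*$. Now $A_1'\subseteq C_1$, and both planar caps contain exactly the ends of $D_{B_1}\setminus D_B$. So $A_1'=C_1$. An element of $G^e$ fixes $B$ and takes $(A_1,B_1)$ to $(A_2,B_2)$, so the same reasoning gives $A_2'=C_2$.

This proves (B3) for one sum of two blocks. All such sums, with their two blocks, lie in one $G^e$-orbit, so (B2) and (B3) hold in general. Property (B1) follows from Lemma~\ref{lem:fiber}, and (B4) from Proposition~\ref{prop:iota}.
\end{proof}

\section{Hopficity of big mapping class groups}\label{sec:hopf}

We now show that a block structure comes from filling in ends, and deduce the main results. Fix a block structure. After composing $\Phi$ with conjugation by an orientation-reversing homeomorphism if necessary, we assume that $m=1$.

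\subsection{Arcs between blocks}

\begin{lem}\label{lem:disjoint}
If two sums $N_1,N_2$ of pairs of blocks are disjoint, so are $N_1'$ and $N_2'$. If a block $A$ is disjoint from $N_1$, then $A'$ is disjoint from $N_1'$.
\end{lem}
\begin{proof}
By (R3), $\partial N_j'\in\sigma(\Phi(T_{\partial N_j}))$, so the two boundaries do not cross. Both caps avoid $e'$, so they are disjoint or nested. A swap of $N_1$ and $N_2$ shows that nested caps would be equal. In that case, swap $N_2$ with a copy $N_3$ near $e$, keeping $N_1$ fixed. We get $\partial N_1'\in\sigma(\Phi(T_{\partial N_3}))$ for $N_3$ arbitrarily near $e$. This is impossible, since by continuity $\Phi(T_{\partial N_3})$ eventually fixes a given curve crossing $\partial N_1'$.

For the second assertion, join $A$ to a block near $e$ by an arc missing $N_1$.
\end{proof}

Let $\bA$ be a finite set of disjoint blocks. The corresponding caps form a disjoint family $\bA'$. Collapse each member of $\bA$ to a marked point to get a surface $\widehat S$, and do the same with $\bA'$ to get $\widehat S'$. An \emph{arc} in these surfaces is an isotopy class of embedded arcs joining two distinct marked points and missing the others. Two arcs are \emph{adjacent} if they share exactly one endpoint and are otherwise disjoint. Write $H_\gamma$ for the half twist about $\gamma$.

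By (B3) and Lemma~\ref{lem:disjoint}, $\gamma\mapsto\gamma'$ sends arcs of $\widehat S$ to arcs of $\widehat S'$. It respects endpoints, and it sends disjoint arcs to disjoint arcs.

\begin{lem}\label{lem:arcs}
For all arcs $\gamma,\delta$,
\begin{equation}\label{eq:half}
 (H_\gamma^{\pm1}\delta)'=H_{\gamma'}^{\pm1}\delta'.
\end{equation}
Adjacent arcs go to adjacent arcs, and the cyclic order of three pairwise adjacent arcs at a common endpoint is preserved.
\end{lem}
\begin{proof}
Let $H$ be a swap of the two blocks in $N=A_1\nat_\gamma A_2$. It induces $H_\gamma$ on $\widehat S$. The class $\Phi(H)$ preserves $N'$. By (B3) and (B4), its restriction to $S\setminus N'$ has order at most two and is trivial near $e'$, so this restriction is trivial. Thus $\Phi(H)$ induces a power of $H_{\gamma'}$ on $\widehat S'$. Its square is $H_{\gamma'}^2$ by (B3), so it induces $H_{\gamma'}$. Equivariance gives \eqref{eq:half}.

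Let $\gamma,\delta$ be adjacent. The braid relation shows that $H_\gamma^2H_\delta^2$ fixes the arc $H_\gamma\delta$. Let $a,b$ bound neighborhoods of $\gamma',\delta'$. They cross, because the disks they bound share exactly one marked point. By \eqref{eq:half}, $T_aT_b$ fixes the curve $H_{\gamma'}b$, which crosses $a$. Lemma~\ref{lem:thurston}, with marked points viewed as punctures, gives $i(a,b)=2$. So $\gamma'$ and $\delta'$ are adjacent.

If $\gamma,\delta,\epsilon$ are pairwise adjacent at a common endpoint, exactly one of $H_\gamma\delta$ and $H_\gamma^{-1}\delta$ is disjoint from $\epsilon$. Which one it is determines the cyclic order, so the last assertion follows from \eqref{eq:half}.
\end{proof}

\subsection{The induced map on loops}

Let $F$ be a compact connected subsurface lying outside the blocks of $\bA$ and having all their boundary circles in its boundary. Its image $\widehat F\subset\widehat S$ has nonempty boundary, so $\pi_1(\widehat F)$ is free, say of rank $r$. We call $(F,\bA)$ a \emph{frame} if $r\ge1$ and $|\bA|\ge2r+1$. Attaching further blocks near $e$ along thin bands does not change $r$, so every compact set lies in a frame.

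\begin{lem}\label{lem:frame}
For every frame there is an orientation-preserving embedding $h:\widehat F\to\widehat S'$ with $h(\gamma)=\gamma'$ for all arcs $\gamma$ in $\widehat F$. It is unique up to isotopy relative to the marked points.
\end{lem}
\begin{proof}
Choose a spine of $\widehat F$ which is a rose with $r$ petals, subdivided so that its vertices are the marked points and each petal has at least three edges. Any two edges are disjoint or adjacent. By Lemma~\ref{lem:arcs}, their images form an isomorphic embedded graph with the same cyclic orders. Thickening gives an embedding $h$ with $h(\gamma)=\gamma'$ for all edges $\gamma$. This condition determines $h$ up to isotopy.

Let $\mathcal E$ be the smallest set of arcs that contains the edges and is closed under $(\gamma,\delta)\mapsto H_\gamma^{\pm1}\delta$. By \eqref{eq:half}, $h(\gamma)=\gamma'$ for all $\gamma\in\mathcal E$. We show that $\mathcal E$ contains every arc of $\widehat F$.

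Let $\rho_j$ be the braid moving each vertex of the $j$th petal to the next one. The half twists about the edges of a spanning tree generate the braid group of a disk containing all marked points. Up to braids in this disk, $\rho_j$ pushes one point once through the $j$th band of $\widehat F$. So these half twists and the $\rho_j$ generate the braid group of $\widehat F$.

The braid $\rho_j^{\pm1}$ takes each edge either to an edge or to its slide along an edge of the $j$th petal, and such a slide lies in $\mathcal E$. Hence every generator preserves $\mathcal E$. The braid group of $\widehat F$ is transitive on arcs, so $\mathcal E$ contains them all.
\end{proof}

Undoing the collapse, we regard $h$ as an embedding $F\to S$.

\begin{lem}\label{lem:eta}
There is a self-map $\eta$ of the set of free homotopy classes of loops in $S$ which is induced on every frame by its embedding. It satisfies $\eta(gu)=\Phi(g)\eta(u)$ for $g\in G_0$.
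\end{lem}
\begin{proof}
Write $(F_1,\bA_1)\le(F_2,\bA_2)$ if $F_1\subseteq F_2$ and $\bA_1\subseteq\bA_2$. By the uniqueness in Lemma~\ref{lem:frame}, the two embeddings are then isotopic on $F_1$.

Now let $(F_1,\bA_1)$ and $(F_2,\bA_2)$ be any frames containing a loop $u$. Choose a large set $\bA_3$ of disjoint blocks near $e$, missing both frames and their blocks. Attach them to $F_j$ along thin bands to get $F_j^+$. Then
\[
 (F_j,\bA_j)\le(F_j^+,\bA_j\cup\bA_3)\ge(F_j^+,\bA_3),
\]
and the two frames $(F_j^+,\bA_3)$ have a common upper bound. All these frames contain $u$. So the homotopy class of the image of $u$ does not depend on the frame. It depends only on the class of $u$, because every homotopy lies in a frame.

If $h$ is the embedding of $(F,\bA)$ and $g\in G_0$, then $\Phi(g)hg^{-1}$ is the embedding of $(gF,g\bA)$, by (B2). This gives equivariance.
\end{proof}

\begin{prop}\label{prop:forget}
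There are a $G_0$-invariant open set $W$ of planar ends, not containing $e$, and a homeomorphism $f:S\cup W\to S$ such that $\Phi(g)=f\bar gf^{-1}$ for all $g\in G_0$.
\end{prop}
\begin{proof}
Call a loop $u$ \emph{dead} if $\eta(u)$ is null-homotopic. Let $W$ be the set of ends having a neighborhood in which all loops are dead. It is open and $G_0$-invariant. Its points are planar, since embeddings take curves meeting once to curves meeting once. Also $e\notin W$, because $\eta(\partial A)=\partial A'$ for every block $A$. Put $\bar S=S\cup W$.

Exhaust $\bar S$ by compact connected subsurfaces $Y$ whose boundaries miss $W$ and whose complementary components are noncompact caps. We take each $Y$ to contain the boundary of a fixed block. Remove from $Y$ finitely many disjoint small disks covering $W\cap Y$, with dead boundaries. On the remainder, $\eta$ is induced by an embedding. The image of each dead circle bounds a disk in $S$. That disk lies on the side away from the image of the remainder, since the remainder contains a loop that is not dead. So the embedding extends to an embedding $h_Y:Y\to S$. The removed disks can be taken arbitrarily small. Hence $\eta$ descends to free homotopy classes in $\bar S$, and $h_Y$ induces it on $Y$.

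We claim that $h_Y$ is $\pi_1$-injective. Otherwise some boundary circle $b$ of $Y$ is dead. Let $C$ be the noncompact cap of $\bar S$ cut off by $b$. For each larger $Y_1$, the disk bounded by $h_{Y_1}(b)$ cannot contain $h_{Y_1}(Y)$, so it contains $h_{Y_1}(C\cap Y_1)$. Then every loop in $C$ is dead, so all ends of $S$ in $C$ belong to $W$. This makes $C$ compact, a contradiction.

Every finite set of curves of $\bar S$ is inside some $Y$. Hence $\eta$ sends curves of $\bar S$ injectively to curves of $S$ and preserves intersection numbers. Its image is nonempty, since two adjacent arcs give crossing curves in the image. By (B1), the image is invariant under all Dehn twists.

Let $a$ be any curve of $S$. By twisting a curve of the image, we find $b$ in the image crossing $a$. Then $b$ and $T_ab$ both lie in some $h_Y(Y)$. By \eqref{eq:twist}, $a$ does not cross the boundary of $h_Y(Y)$. Since $a$ crosses $b$, it is inside $h_Y(Y)$, and so it is in the image.

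Thus $\eta$ is an isomorphism of curve graphs. In particular $\bar S$ has infinite type, and Theorem~\ref{thm:quoted}(ii) gives a homeomorphism $f$ inducing $\eta$. For $g\in G_0$, the classes $\Phi(g)$ and $f\bar gf^{-1}$ agree on all curves, so they are equal.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $\Phi$ is nontrivial on some Dehn twist, combine Propositions~\ref{prop:infinite} and~\ref{prop:forget}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:alive}, $\Phi$ is nontrivial on some Dehn twist. If the genus is infinite, Theorem~\ref{thm:C} applies.

If the genus is finite, Propositions~\ref{prop:finite} and~\ref{prop:forget} give $W$ and $f$ with $\Phi(g)=f\bar gf^{-1}$ for $g\in G^e$. We check that $W$ is $G$-invariant. Let $w\in W$ and $g\in G$. Choose a planar cap neighborhood $C$ of $w$ with all its ends in $W$. Then $G_C\subseteq G^e$ and $\Phi(G_C)=1$, so $\Phi(G_{gC})=1$. Since $e=\iota(e')$, this forces $gw\ne e$. If $gw\ne w$, a swap of small neighborhoods takes $w$ to $gw$ and fixes $e$. Hence $gw\in W$.

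Both $\Phi$ and $g\mapsto f\bar gf^{-1}$ are now defined on $G$, and they agree on Dehn twists. For $g\in G$ and a curve $a$ of $S$, applying them to $gT_ag^{-1}$ shows that $\Phi(g)^{-1}f\bar gf^{-1}$ commutes with $\Phi(T_a)$. The elements $\Phi(T_a)^{\pm1}$ include all Dehn twists. So this class fixes every curve and is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
If $W\ne\varnothing$, the forgetful map kills the push of a small neighborhood of a point of $W$ along any loop, so it is not injective. If $W=\varnothing$, it is injective. The criterion now follows from Theorem~\ref{thm:A}.

In case (1) there is no nonempty $W$. In case (2), a nonempty invariant $W$ removes all the punctures or the whole Cantor set, so $S\cup W\not\cong S$. In case (3), a nonempty invariant open $W$ contains all isolated ends. Filling it in lowers the Cantor--Bendixson rank, so again $S\cup W\not\cong S$.
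\end{proof}

\end{document}
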